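\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{enumitem}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}
\renewenvironment{proof}[1][Proof]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1:}]}{\qed\end{trivlist}}

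\begin{document}
\title{Elliptic coefficients of indefinite theta functions at CM points are periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The coefficients of a modular form in its elliptic expansion around a CM point are governed by the theory of complex multiplication. We prove a counterpart for completed indefinite theta functions of arbitrary signature: after the classical normalization, all of their elliptic coefficients at CM points are periods in the sense of Kontsevich and Zagier. This includes the completions of Appell--Lerch sums of every depth and of all mock theta functions. The periods do not come from the modular curve on which these functions live. Instead we fix the CM point and vary the cone of summation. The Kudla--Millson theta form then continues analytically to an algebraic differential form on an abelian scheme over a unitary Shimura variety, and the elliptic coefficients are relative periods of such forms.
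\end{abstract}
\maketitle

\section{Introduction and statement of results}

Petersson's criterion for the existence of a meromorphic modular form with given principal parts is expressed through elliptic expansions around points $\z=\z_1+i\z_2\in\H$, that is, expansions of the shape
$$
F(\tau)=(\tau-\overline{\z})^{-k}\sum_{m}a_{F,\z}(m)\left(\frac{\tau-\z}{\tau-\overline{\z}}\right)^m .
$$
Bringmann and Kane \cite{BK} extended these expansions to polar harmonic Maass forms when they solved Petersson's problem in weight $0$. They also proposed to study the resulting functions at CM points, because of the geometric meaning of their periods. Behind this lies a basic question: what replaces the theory of complex multiplication for non-holomorphic modular objects? More concretely, what kind of numbers are their elliptic coefficients at a CM point?

For modular forms with algebraic Fourier coefficients, Shimura \cite{Sh1} showed that they are algebraic up to powers of $\pi$ and of $\eta(\z)$, where $\eta$ is Dedekind's function. In non-positive integral weight, Bol's identity links harmonic Maass forms to integrals of meromorphic modular forms, and hence to algebraic geometry (see \cite{BF} for the periods which arise in this way). There is no such identity for Ramanujan's mock theta functions, which have weight $1/2$ by work of Zwegers \cite{Zw}. The same is true for the mock modular forms of higher depth given by the indefinite theta functions of Alexandrov, Banerjee, Manschot, and Pioline \cite{ABMP} and of Nazaroglu \cite{Na}. Their completions are infinite sums of generalized error functions, and no algebraic variety is visible in the definition. In this paper, we attach a variety to each CM point and show that the elliptic coefficients are among its periods.

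To state the results, we fix some notation. We write $\tau=u+iv$ and $e(t):=e^{2\pi it}$. Let $R_k:=2i\frac{\partial}{\partial\tau}+\frac kv$ be the raising operator and $R_k^m:=R_{k+2m-2}\circ\cdots\circ R_k$. For a real analytic function $F$ of weight $k\in\frac12\Z$, we define the \emph{normalized elliptic coefficients}
$$
c_{F,\z}(m):=\frac{R_k^m(F)(\z)}{\eta(\z)^{2k+4m}}\qquad(m\in\N_0).
$$
The name comes from the formula $a_{F,\z}(m)=\frac{1}{m!}(2i\z_2)^k\z_2^mR_k^m(F)(\z)$. We denote by $\PP$ the $\Qb$-algebra of periods of Kontsevich and Zagier \cite{KZ}.

Let $V$ be a rational quadratic space of signature $(p,q)$ with $p,q\geq1$, and put $n:=p+q$. We write $(\cdot,\cdot)$ for its bilinear form and $Q(x):=\frac12(x,x)$. Let $\mathcal{S}(V)$ be the $\Qb$-span of the characteristic functions of cosets of lattices in $V$, and let $D$ be the space of negative definite $q$-planes in $V_\R$. For $C\in V$ with $Q(C)<0$, we call $D_C:=\{Z\in D: C\in Z\}$ a \emph{wall}. A \emph{rational chain} is a smooth singular $q$-chain in $D$, with integer coefficients, whose boundary is supported on finitely many walls. For $\phi\in\mathcal{S}(V)$ and $P\in\Sym^r(V_{\Qb})$, Kudla and Millson \cite{KM} and Funke and Millson \cite{FM} constructed a $q$-form $\theta_{P}(\tau)$ on $D$, recalled in \eqref{eqn:theta}, which is modular of weight $\frac n2+r$ in $\tau$. The \emph{completed indefinite theta function} attached to a rational chain $\sigma$ is
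$$
\Theta_{\sigma,P}(\tau):=\int_\sigma\theta_P(\tau).
$$
By work of Kudla \cite{Ku2} and of Funke and Kudla \cite{FK}, the series which \cite{Zw,ABMP,Na} attach to cones cut out by negative vectors arise when $P=1$ and $\sigma$ is a cube.

\begin{theorem}\label{thm:main}
Let $F=\Theta_{\sigma,P}$ be a completed indefinite theta function of signature $(p,q)$ and weight $\frac n2+r$. Then, for every CM point $\z\in\H$ and every $m\in\N_0$, we have
$$
\pi^{q+r+m}\,c_{F,\z}(m)\in\PP .
$$
\end{theorem}

Theorem \ref{thm:main} follows from a more precise geometric statement. For a CM point $\z$, we set $K:=\Q(\z)$ and $\varpi:=2\pi\eta(\z)^2$, and we equip $V_K$ with the Hermitian form $(x,\overline{y})$.

\begin{theorem}\label{thm:geometry}
Suppose that $n\geq3$, that $r\in\N_0$, and that $\phi$ is the characteristic function of a coset of a lattice. Then there exist an arithmetic quotient $X$ of the symmetric domain of $\SU(V_K)$, an abelian scheme $Y\to X$ of relative dimension $nr$, and a closed regular $(q+r)$-form $\omega$ on $Y$, all defined over $\Qb$, with the following property. For every rational chain $\sigma$ and every $P\in\Sym^r(V)$, there are a closed subvariety $B\subset Y$ over $\Qb$ on which $\omega$ vanishes and a class $\Sigma\in H_{q+r}(Y,B;\Q)$ such that
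\begin{equation}\label{eqn:main}
\frac{\Theta_{\sigma,P}(\z)}{\eta(\z)^{n+2r}}=\frac{1}{\varpi^{q+r}}\int_\Sigma\omega .
\end{equation}
\end{theorem}

\begin{remarks}
\noindent
\begin{enumerate}[leftmargin=*]
\item The variety $X$ has dimension $pq$ and changes with $K$. The form $\omega$ does not depend on $\sigma$, so all cones in $V$ give integrals of the same algebraic form.
\item If $q=1$, then $X$ is a ball quotient and $B$ is a finite union of CM fibers. For $r=0$ we obtain abelian integrals, and for $r>0$ integrals which resemble the Abel--Jacobi images of the generalized Heegner cycles of \cite{BDP}. If $q>1$, then $B$ lies over Shimura subvarieties of signature $(p,q-1)$.
\item The proof is an instance of Kudla's seesaw principle \cite{Ku1} for the pairs $(\mathrm{O}(p,q),\mathrm{SL}_2)$ and $(\mathrm{U}(p,q),\mathrm{U}(1))$. Holomorphic differential forms on unitary Shimura varieties were built from theta functions by Shimura \cite{Sh2} and Anderson \cite{An}, and such forms also enter \cite{KM}. For definite unary theta functions, elliptic coefficients at CM points were studied by Rodriguez Villegas and Zagier \cite{RVZ}. What we add is the application to chains with boundary, which works because the walls complexify to algebraic subvarieties on which $\omega$ vanishes.
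\end{enumerate}
\end{remarks}

Many examples involve isotropic vectors, and then the corresponding chain is not compact. This happens for the generalized Appell--Lerch sums which occur in Vafa--Witten theory \cite{ABMP,CM}. We reduce them to compact chains by enlarging the lattice. The same device treats all mock theta functions, with poles in $\H$ allowed. The definitions are recalled in Section \ref{sec:appelldef}.

\begin{corollary}\label{cor:mock}
Let $\z$ be a CM point and $m\in\N_0$.
\begin{enumerate}[leftmargin=*]
\item[\rm(1)] If $F$ is a completed Appell--Lerch sum of depth $q$, then $\pi^{q+m}c_{F,\z}(m)\in\PP$.
\item[\rm(2)] If $F$ is a completed mock theta function of weight $k\in\{\frac12,\frac32\}$ without a pole at $\z$, then $\pi^{k+\frac12+m}c_{F,\z}(m)\in\PP$.
\end{enumerate}
\end{corollary}

In particular, part (2) applies to the completions of Ramanujan's examples and to Zagier's weight $3/2$ Eisenstein series.

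Two questions are not addressed here. We do not prove that the periods in Theorem \ref{thm:main} are transcendental, although Theorem \ref{thm:geometry} brings their algebraic relations within the scope of Grothendieck's period conjecture. Moreover, the method does not apply to harmonic Maass forms of half-integral weight whose shadows are orthogonal to the unary theta series.

The paper is structured as follows. Section \ref{sec:prelim} collects the background on periods and theta functions. In Section \ref{sec:cont}, we continue the theta form to the unitary domain and determine its symmetries. In Section \ref{sec:alg}, we show that the continuation is algebraic and prove Theorems \ref{thm:main} and \ref{thm:geometry}. Section \ref{sec:iso} contains the proof of Corollary \ref{cor:mock}.

\section{Preliminaries}\label{sec:prelim}

In this section, we recall the facts about periods which we need and define the functions which appear in the introduction.

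\subsection{Periods and CM values of modular forms}\label{sec:periods}
Let $Y$ be a smooth variety over $\Qb$ and $B$ a closed subvariety. We say that a regular differential form $\omega$ on $Y$ \emph{vanishes on $B$} if its pullback to every smooth variety mapping into $B$ is zero. A closed form with this property defines a class in the algebraic de Rham cohomology of the pair $(Y,B)$. Its integral over any class in $H_*(Y,B;\Q)$ lies in $\PP$, by the equivalence of the definitions of periods (Theorem 12.2.1 of \cite{HMS}).

\begin{lemma}\label{lem:CM}
Let $\z$ be a CM point. Let $h$ be a meromorphic modular form of weight in $\frac12\Z$ on a congruence subgroup which has algebraic Fourier coefficients and no pole at $\z$.
\begin{enumerate}[leftmargin=*]
\item[\rm(1)] We have $c_{h,\z}(m)\in\pi^m\Qb$ for all $m\in\N_0$.
\item[\rm(2)] If $a\in\N_0$ and $\pi^{a+m}c_{F,\z}(m)\in\PP$ for all $m\in\N_0$, then the same holds for $hF$.
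\item[\rm(3)] The differential $\varpi\,dw$ on $\C/(\Z+\Z\z)$ is defined over $\Qb$, and $\pi/\varpi\in\PP$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Leibniz rule for raising operators reads
\begin{equation}\label{eqn:Leibniz}
c_{hF,\z}(m)=\sum_{j=0}^m\binom mj c_{h,\z}(j)\,c_{F,\z}(m-j).
\end{equation}
In integral weight, (1) is Shimura's theorem \cite{Sh1}. Applying it to $\eta^{\pm24}$ and using \eqref{eqn:Leibniz} inductively gives (1) for $\eta^{\pm1}$, and hence in general. Part (2) follows from (1) and \eqref{eqn:Leibniz}, since $\pi\in\PP$.

For (3), note that the lattice $\varpi(\Z+\Z\z)$ has discriminant $1$ and algebraic $j$-invariant, so its Weierstrass invariants are algebraic. Thus $\PP$ contains $\varpi$ and the associated quasi-period
$$
\frac{\pi^2E_2(\z)}{3\varpi}=\frac{\widehat{E}_2(\z)}{12\eta(\z)^4}\,\varpi+\frac{\pi}{\z_2\varpi},
$$
where $\widehat{E}_2(\tau):=E_2(\tau)-\frac{3}{\pi v}$. Since $\widehat{E}_2(\z)/\eta(\z)^4=-\frac6\pi c_{\eta,\z}(1)$ is algebraic, the claim follows.
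\end{proof}

\subsection{Indefinite theta functions}
For $Z\in D$ and $x\in V_\C$, we write $x=x_++x_-$ with $x_+\in Z^\perp_\C$ and $x_-\in Z_\C$. For $\phi\in\mathcal{S}(V)$ and $w\in V_\C$, define
\begin{align}
\Psi_Z(w)&:=e^{\frac{\pi}{v}Q(w_+)}\sum_{x\in V}\phi(x)\,e\big(\tau Q(x_+)+\overline{\tau}Q(x_-)+(x,w_+)\big)\label{eqn:Psi}\\
&\phantom{:}=\sum_{x\in V}\phi(x)\,e\big(\overline{\tau}Q(x)\big)\exp\left(\frac{\pi}{v}Q\big((w+2ivx)_+\big)\right).\label{eqn:Psi2}
\end{align}
Its Taylor coefficients give a linear form $H_Z$ on the symmetric algebra $\Sym(V_\C)$, namely
$$
H_Z(y_1\cdots y_m):=(2\pi i)^{-m}\big(\partial_{y_1}\cdots\partial_{y_m}\Psi_Z\big)(0).
$$
Note that $H_Z$ vanishes on the ideal generated by $Z$.

We orient the planes $Z\in D$ continuously. Let $c=(c_1,\dots,c_q)$ be a positively oriented basis of $Z$, depending smoothly on $Z$, and set $G(c):=\det\left(-(c_i,c_j)\right)_{i,j}$. The \emph{theta form} is
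\begin{equation}\label{eqn:theta}
\theta_P(\tau):=(2v)^{\frac q2}\,G(c)^{-\frac12}\,H_Z\left(dc_1\cdots dc_q\,P\right).
\end{equation}
Here the product is taken in the algebra of differential forms with values in $\Sym(V_\C)$. In this algebra $V_\C$-valued $1$-forms anticommute, and hence \eqref{eqn:theta} is independent of the choice of $c$. For $P'\in\Sym^m(V_\C)$, the function $v^{q/2}H_Z(P')$ is a Siegel theta function of weight $\frac{p-q}{2}+m$ (Theorem 4.1 of \cite{Bo}). Therefore $\theta_P$ and $\Theta_{\sigma,P}$ transform with weight $\frac n2+r$ on a congruence subgroup.

If $\mathbf{C}=(C_1,\dots,C_q)$ spans $Z\in D$, then the \emph{generalized error function} is
$$
E(\mathbf{C};x):=\int_Z\prod_{j=1}^q\sgn(x+s,C_j)\,e^{\pi(s,s)}ds,
$$
where $ds$ is the Euclidean measure on $Z$. We use the following result of Funke and Kudla \cite{FK}.

\begin{theorem}\label{thm:FK}
Suppose that $C_j,C_j^*\in V$ are such that the $q$ vectors $(1-s_j)C_j+s_jC_j^*$ span an element of $D$ for every $s\in[0,1]^q$, and let $\sigma$ be the resulting singular cube. Then
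$$
\Theta_{\sigma,1}(\tau)=\pm2^{-q}\sum_{x\in V}\phi(x)\sum_{I\subseteq\{1,\dots,q\}}(-1)^{|I|}E\left(\mathbf{C}^I;\sqrt{2v}\,x\right)e\big(Q(x)\tau\big),
$$
where $\mathbf{C}^I$ arises from $\mathbf{C}$ on replacing $C_j$ by $C_j^*$ for $j\in I$.
\end{theorem}

The faces of this cube lie in the walls $D_{C_j}$ and $D_{C_j^*}$, so it is a rational chain.

\subsection{Appell--Lerch sums and mock theta functions}\label{sec:appelldef}
Suppose that $C_1,\dots,C_q\in V$ span $Z\in D$, that $C_1',\dots,C_q'\in V$, and that $\mu+L\subset V$ is a coset of a lattice, with
\begin{equation}\label{eqn:data}
(C_i',C_j')=0,\qquad (C_i,C_j')=-\delta_{ij},\qquad (x,C_j')\neq0\quad\text{for all }x\in\mu+L .
\end{equation}

\begin{definition}
The \emph{completed Appell--Lerch sum} of depth $q$ and weight $\frac n2$ attached to these data is
$$
\widehat{A}(\tau):=\sum_{x\in\mu+L}\Phi\left(\sqrt{2v}\,x\right)e\big(Q(x)\tau\big),\qquad
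\Phi(x):=\int_Z\prod_{j=1}^q\frac{\sgn(x+s,C_j)-\sgn(x,C_j')}{2}\,e^{\pi(s,s)}ds .
$$
\end{definition}

If one replaces $x+s$ by $x$ and sums the geometric series in the directions $C_j'$, then one obtains the generalized Appell--Lerch sums of \cite{ABMP,CM} at torsion points. We check convergence in Lemma \ref{lem:conv}.

For the next definition, recall that $\xi_k:=2iv^k\overline{\frac{\partial}{\partial\overline{\tau}}}$. We use polar harmonic Maass forms as in \cite{BK}, with the usual multipliers in half-integral weight.

\begin{definition}
Let $r\in\{0,1\}$ and $k=r+\frac12$. A \emph{completed mock theta function} is a polar harmonic Maass form $F$ of weight $k$ on a congruence subgroup which satisfies the following two conditions. The meromorphic part of $F$ has algebraic Fourier coefficients, and $\pi^r\xi_k(F)$ is a $\Qb$-linear combination of unary theta series
$$
g_{a,\beta}(\tau):=\sum_{t\in\beta+\Z}t^{1-r}e\left(at^2\tau\right)\qquad(a\in\Q_{>0},\ \beta\in\Q).
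$$
\end{definition}

\section{Analytic continuation of the theta form}\label{sec:cont}

In this section, we first prove two differential equations for $\theta_P$. We then continue $\theta_P$ to a complex domain and show that it acquires additional symmetries if $\tau$ is a CM point.

\subsection{Differential equations}
Let $S\in\Sym^2(V)$ be the tensor dual to the bilinear form, so that $S=\sum_\alpha y_\alpha^2/(y_\alpha,y_\alpha)$ for any orthogonal basis $(y_\alpha)$. The first lemma turns higher elliptic coefficients into values.

\begin{lemma}\label{lem:raise}
For $P'\in\Sym^m(V_\C)$, we have
\begin{equation}\label{eqn:raise}
R_{\frac p2+m}\big(H_Z(P')\big)=-2\pi H_Z(P'S).
\end{equation}
In particular, $R_{\frac n2+r}^m(\Theta_{\sigma,P})=(-2\pi)^m\Theta_{\sigma,PS^m}$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the Laplacian in $w$ attached to $S$ and let $w\partial_w$ be the Euler operator. For $t:=(w+2ivx)_+$ and $f:=\exp(\frac\pi vQ(t))$, differentiation gives
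$$
\left(2i\frac{\partial}{\partial\tau}+\frac1v\left(w\partial_w+\frac p2\right)\right)f=\left(\frac{\pi}{v^2}Q(t)+\frac{p}{2v}\right)f=\frac{1}{2\pi}\Delta f .
$$
By \eqref{eqn:Psi2}, the outer two operators also agree on $\Psi_Z$. Comparing Taylor coefficients yields \eqref{eqn:raise}. The second claim follows since $R_k(v^{q/2}F)=v^{q/2}R_{k+q/2}(F)$.
\end{proof}

The identity \eqref{eqn:raise} and its proof remain valid for $q=0$. The next lemma goes back to \cite{KM,FM}, and we include a short proof.

\begin{lemma}\label{lem:closed}
The form $\theta_P$ is closed.
\end{lemma}
\begin{proof}
Fix $t\in V_\C$ and consider the form $\exp(-\frac v\pi Q(s)+(s,t))\,ds$ of top degree on $V_\R$. Its pullback to the vector bundle $\{(Z,s):Z\in D,\ s\in Z^\perp\}$ is closed and decays rapidly along the fibers. Hence its integral over the fibers is a closed $q$-form on $D$.

On this bundle we have $(ds,c_j)=-(s,dc_j)$. Up to sign, the fiber integral is therefore
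$$
G(c)^{-\frac12}\int_{Z^\perp}(s,dc_1)\wedge\dots\wedge(s,dc_q)\,e^{-\frac v\pi Q(s)+(s,t)}
=\left(\frac{2\pi^2}{v}\right)^{\frac p2}G(c)^{-\frac12}\,\partial_{dc_1}\cdots\partial_{dc_q}\,e^{\frac\pi vQ(t_+)},
$$
where the integral uses Euclidean measure and the derivatives are taken in $t$. We now put $t=w+2ivx$, apply the constant coefficient operator in $w$ given by $P$ at $w=0$, and sum over $x$ as in \eqref{eqn:Psi2}. The result is a non-zero constant multiple of $\theta_P$.
\end{proof}

\subsection{Continuation to the unitary domain}
Let $\DD$ be the space of complex $q$-planes $Z\subset V_\C$ on which the Hermitian form $(x,\overline{y})$ is negative definite. This is the symmetric domain of $\SU(p,q)$. It is contractible, and $D\subset\DD$ is the fixed locus of complex conjugation. In particular, a holomorphic function or form whose pullback to $D$ vanishes is zero.

The symbol $\perp$ continues to refer to the \emph{bilinear} form. For $Z\in\DD$, the space $Z^\perp$ is the Hermitian complement of $\overline{Z}\in\DD$, and hence is positive definite. Thus $V_\C=Z^\perp\oplus Z$, and the projections $\Pi_\pm(x)=x_\pm$ depend holomorphically on $Z$. It also follows that $G(c)\neq0$ for every basis $c$ of $Z$. Hence $G(c)^{1/2}$ extends holomorphically to $\DD$, as a linear function of $c_1\wedge\dots\wedge c_q$.

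We view the Siegel upper half-space $\H_n$ as the set of endomorphisms of $V_\C$ which are self-adjoint for the bilinear form and have positive definite imaginary part. Put
$$
T_Z:=\tau\Pi_++\overline{\tau}\Pi_- .
$$

\begin{lemma}\label{lem:T}
The map $Z\mapsto T_Z$ is a holomorphic embedding of $\DD$ into $\H_n$. Moreover, for $w\in Z^\perp$, we have $\left(\im(T_Z)^{-1}w,w\right)=(w,w)/v$.
\end{lemma}
\begin{proof}
For real $x\neq0$, we have
$$
\im(T_Zx,x)=v\operatorname{Re}\left(x_+-x_-,\overline{x_++x_-}\right)=v\big((x_+,\overline{x_+})-(x_-,\overline{x_-})\big)>0 .
$$
Since $Z$ is the $\overline{\tau}$-eigenspace of $T_Z$, the first claim follows.

For the second, note that $\im(T_Z)=v(\Pi_+-\overline{\Pi_-})$. The kernel of $\overline{\Pi_-}$ is the Hermitian complement of $Z$, so it contains a vector $y$ with $y_+=w$. Then $\im(T_Z)y=vw$ and $(y,w)=(w,w)$.
\end{proof}

The sum in \eqref{eqn:Psi} is the value at $(T_Z,w_+)$ of the holomorphic function
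$$
\vartheta(T,w):=\sum_{x\in V}\phi(x)\,e\left(\tfrac12(Tx,x)+(x,w)\right)
$$
on $\H_n\times V_\C$. Therefore \eqref{eqn:Psi} and \eqref{eqn:theta} make sense for all $Z\in\DD$ and continue $\theta_P$ to a holomorphic $q$-form on $\DD$. This form is closed by Lemma \ref{lem:closed}.

\subsection{Invariance at CM points}\label{sec:inv}
From now on, until the end of the proof of Theorem \ref{thm:geometry}, we assume that $\tau=\z$ is a CM point and that $\phi$ is the characteristic function of $\mu+L$.

Let $L'$ be the dual lattice. The lattice $L'\oplus L\subset V\oplus V$ is unimodular for the symplectic form $\langle(x,y),(x',y')\rangle:=(x,y')-(y,x')$. We write $\Gamma(N)$ for the principal congruence subgroups of its symplectic group. In a basis of $L$, the function $\vartheta$ is a Riemann theta function with rational characteristic. Set
$$
\vartheta^*(T,w):=\exp\left(\tfrac\pi2\left(\im(T)^{-1}w,w\right)\right)\vartheta(T,w).
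$$
By the theta transformation formula \cite{Ig}, there exists $N\geq3$ such that, for $M=\left(\begin{smallmatrix}M_1&M_2\\M_3&M_4\end{smallmatrix}\right)\in\Gamma(N)$,
\begin{equation}\label{eqn:trans}
\vartheta^*\left(MT,(J^*)^{-1}w\right)=\varepsilon\det(J)^{\frac12}\vartheta^*(T,w).
\end{equation}
Here $J:=M_3T+M_4$, $J^*$ is its adjoint for the bilinear form, and $\varepsilon$ is a constant with $\varepsilon^8=1$.

For $g\in\SU(V_K)$, we have $(\overline{g}x,gy)=(x,y)$ for all $x,y\in V_\C$. Hence the rules
$$
M_g(\tau x,x):=(\tau\overline{g}x,\overline{g}x),\qquad M_g(\overline{\tau}x,x):=(\overline{\tau}gx,gx)
$$
define a symplectic automorphism of $V_\C\oplus V_\C$. It is defined over $K$ because $\tau\in K$, and it commutes with complex conjugation, so it is rational. This is where complex multiplication enters.

Since $(gZ)^\perp=\overline{g}Z^\perp$, we have $M_g(T_Zx,x)=(T_{gZ}Jx,Jx)$ with
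\begin{equation}\label{eqn:J}
Jx=\overline{g}x_++gx_- .
\end{equation}
Thus $M_gT_Z=T_{gZ}$, and \eqref{eqn:J} is the automorphy factor. For $x\in Z^\perp$, both $(J^*)^{-1}w$ and $gw$ pair with $\overline{g}x$ to give $(w,x)$. Therefore
\begin{equation}\label{eqn:w}
(J^*)^{-1}w\equiv gw\pmod{gZ}.
\end{equation}

\begin{proposition}\label{prop:inv}
The congruence group $\{g\in\SU(V_K):M_g\in\Gamma(N)\}$ has a subgroup $\Gamma$ of finite index such that, for $g\in\Gamma$, $Z\in\DD$, and any basis $c$ of $Z$,
$$
G(gc)^{-\frac12}\Psi_{gZ}(gw)=G(c)^{-\frac12}\Psi_Z(w).
$$
\end{proposition}
\begin{proof}
By Lemma \ref{lem:T}, we have $\Psi_Z(w)=\vartheta^*(T_Z,w_+)$. The vector $(J^*)^{-1}w_+$ is orthogonal to $JZ=gZ$. By \eqref{eqn:w}, it is hence the projection of $gw$ to $(gZ)^\perp$. Thus \eqref{eqn:trans} gives $\Psi_{gZ}(gw)=\varepsilon\det(J)^{1/2}\Psi_Z(w)$.

To compute the determinant, note that $\overline{g}^{-1}J$ is the identity on $Z^\perp$ and that $(\overline{g}^{-1}Jc_i,c_j)=(gc_i,gc_j)$. Since $\det(\overline{g})=1$, we obtain $\det(J)=G(gc)/G(c)$. So each $g$ multiplies the function $G(c)^{-1/2}\Psi_Z(w)$ by an eighth root of unity, and we let $\Gamma$ be the stabilizer of this function.
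\end{proof}

\section{Algebraicity and the proofs of Theorem \ref{thm:main} and Theorem \ref{thm:geometry}}\label{sec:alg}

In this section, we combine the forms $\theta_P$ into one form on an abelian scheme, and we determine its field of definition by evaluating it at a dense set of points. We assume that $n\geq3$ until the proof of Theorem \ref{thm:main}.

\subsection{The form $\omega$}
Put $X:=\Gamma\backslash\DD$. This is a finite \'etale cover of a connected Shimura variety of PEL type. We use the following standard facts \cite{BB,De}.
\begin{enumerate}[leftmargin=*]
\item $X$ is a smooth quasi-projective variety over $\Qb$, and $Z\mapsto T_Z$ induces a finite morphism over $\Qb$ to the moduli space $\mathcal{A}:=\Gamma(N)\backslash\H_n$.
\item $X$ has a normal projective compactification $X^*$ whose boundary has dimension at most $(p-1)(q-1)$, and hence codimension at least $n-1\geq2$.
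\item For $C\in V$ with $Q(C)<0$, the $\Gamma$-translates of $\DD_C:=\{Z\in\DD:C\in Z\}$ form a locally finite family. The image $X_C$ of $\DD_C$ in $X$ is a closed subvariety over $\Qb$, namely the special subvariety attached to the Hermitian space $C^\perp$.
\end{enumerate}
The universal abelian scheme over $\mathcal{A}$ has fiber $V_\C/(L'+TL)$ at $T$. Let $\rho:Y\to X$ be the $r$th fiber power of its pullback to $X$. Then $Y$ is the quotient of $\DD\times V_\C^r$ by the translations of the coordinates $w_1,\dots,w_r$ by $L'+T_ZL$ and by the maps $(Z,w_j)\mapsto(gZ,(J^*)^{-1}w_j)$ for $g\in\Gamma$. On $\DD\times V_\C^r$ we define
\begin{equation}\label{eqn:omega}
\omega:=\frac{\varpi^{q+r}}{\eta(\z)^{n+2r}}\,(2v)^{\frac q2}\,G(c)^{-\frac12}\,H_Z\left(dc_1\cdots dc_q\,dw_1\cdots dw_r\right).
\end{equation}

\begin{proposition}\label{prop:omega}
The form $\omega$ descends to a closed regular algebraic form on $Y_\C$. Its pullback to $\DD_C\times V_\C^r$ is zero for every $C$.
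\end{proposition}
\begin{proof}
In linear coordinates on $V_\C^r$, the form $\omega$ is a sum of products of forms $\theta_P$ with constant forms. It is therefore holomorphic and closed. On $\DD_C$ we may choose $c_1=C$, so that $dc_1=0$, which gives the last claim.

Next, $\omega$ is unchanged if we add to $w_j$ a constant vector or a $Z$-valued function $\sum_i\beta_ic_i$. Indeed, the latter changes $dw_j$ by $\sum_i(\beta_i\,dc_i+c_i\,d\beta_i)$, while $dc_i\,dc_i=0$ and $H_Z$ vanishes on multiples of $c_i$. Since $T_Zx\equiv\tau x\pmod Z$, this proves the invariance under translations. Together with \eqref{eqn:w} and Proposition \ref{prop:inv}, it also proves the invariance under $\Gamma$.

It remains to show that $\omega$ is algebraic. As $\rho$ is proper, $\omega$ is a holomorphic section of the torsion-free coherent algebraic sheaf $\rho_*\Omega_Y^{q+r}$ on $X_\C$. Extend this sheaf coherently to $X^*$ and take its double dual. Sections of a reflexive sheaf on a normal space extend over subsets of codimension at least $2$. Hence $\omega$ extends to $X^*$ by (2), and it is algebraic by GAGA.
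\end{proof}

\subsection{The field of definition}
We call $Z\in D$ \emph{rational} if it is spanned by vectors of $V$.

\begin{lemma}\label{lem:values}
If $Z$ is rational and $P'\in\Sym^m(V)$, then $H_Z(P')\in\eta(\z)^{n+2m}\Qb$.
\end{lemma}
\begin{proof}
Choose an orthogonal basis of $V$ adapted to $Z^\perp\oplus Z$. The coset $\mu+L$ is a finite union of products of arithmetic progressions in the coordinates. Thus $\Psi_Z$ is a finite sum of products of $n$ unary series, and we may treat each factor separately.

A negative coordinate contributes the value of a theta series of weight $1/2$ at $-\overline{\z}=\z-2\z_1$. Since $\z_1\in\Q$, this value lies in $\eta(\z)\Qb$ by Lemma \ref{lem:CM} (1).

A positive coordinate, with basis vector $y$, contributes the value at $\z$ of $h_j:=H(y^j)$ for some $j$, where $H$ is formed on the line $\Q y$. The functions $h_0$ and $h_1$ are holomorphic modular forms of weights $1/2$ and $3/2$ with algebraic Fourier coefficients. By \eqref{eqn:raise}, we have $h_{j+2}=-\frac{(y,y)}{2\pi}R_{j+1/2}(h_j)$. Lemma \ref{lem:CM} (1) now gives $h_j(\z)\in\eta(\z)^{1+2j}\Qb$, and the claim follows on multiplying the factors.
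\end{proof}

We write $0_Z\in Y$ for the origin of the fiber over $Z$.

\begin{lemma}\label{lem:cotangent}
Suppose that $Z$ is rational and that the local basis $c$ takes values in $V$ at the point $Z$. Then $0_Z\in Y(\Qb)$. Moreover, for $y\in V\cap Z^\perp$, the cotangent vectors
$$
\varpi\,(dw_j,y)\qquad\text{and}\qquad\varpi\,\eta(\z)^2\,(dc_i,y)
$$
at $0_Z$ are defined over $\Qb$.
\end{lemma}
\begin{proof}
The rational span of $L'+T_ZL$ is $V_K$. Hence a suitable basis of $V$ induces an isogeny from $(\C/(\Z+\Z\z))^n$ to $V_\C/(L'+T_ZL)$. Thus $T_Z\in\mathcal{A}(\Qb)$, and $0_Z\in Y(\Qb)$ by (1). By Lemma \ref{lem:CM} (3), the invariant differentials $\varpi(dw,y')$ with $y'\in V$ are defined over $\Qb$. The zero section identifies invariant differentials with conormal vectors, which proves the claim for $\varpi(dw_j,y)$.

The Kodaira--Spencer map is an isomorphism, defined over $\Qb$, from the symmetric square of the bundle of invariant differentials to $\Omega^1_{\mathcal{A}}$. Up to a non-zero rational factor, it is given by
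$$
2\pi i(dw,y')\cdot2\pi i(dw,y)\longmapsto2\pi i\,(dT\,y',y)
$$
(see Chapters III and IV of \cite{FC}). Hence $\frac{\varpi^2}{2\pi}(dT\,y',y)=\varpi\eta(\z)^2(dT\,y',y)$ is defined over $\Qb$ at $T_Z$, and so is its pullback to $X$. Differentiating $T_Zc_i=\overline{\tau}c_i$ gives
$$
(dT_Z\,c_i,y)=(\overline{\tau}-\tau)(dc_i,y).
$$
Since $\overline{\tau}-\tau$ is a non-zero algebraic number, the choice $y'=c_i$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:alg}
The form $\omega$ is defined over $\Qb$.
\end{proposition}
\begin{proof}
Let $Z$ be rational, and expand $dc_i$ and $dw_j$ modulo $Z$ in an orthogonal basis of $V\cap Z^\perp$. By Lemma \ref{lem:values}, the values of $H_Z$ which then occur in \eqref{eqn:omega} lie in $\eta(\z)^{n+2q+2r}\Qb$. Hence the value of $\omega$ at $0_Z$ is a $\Qb$-linear combination of terms
$$
\bigwedge_{i=1}^q\varpi\eta(\z)^2(dc_i,y_i)\wedge\bigwedge_{j=1}^r\varpi(dw_j,y_j')\qquad\left(y_i,y_j'\in V\cap Z^\perp\right).
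$$
By Lemma \ref{lem:cotangent}, this value is defined over $\Qb$.

By Proposition \ref{prop:omega}, we may write $\omega=\omega_0+\sum_{\nu\geq1}\lambda_\nu\omega_\nu$, where the $\omega_\nu$ are finitely many regular forms over $\Qb$ and $1,\lambda_1,\lambda_2,\dots$ are linearly independent over $\Qb$. By the above, each $\omega_\nu$ with $\nu\geq1$ vanishes at $0_Z$ for all rational $Z$. These $Z$ are dense in $D$, so their images are Zariski dense in $X$.

Now $\Omega_Y^{q+r}$ has a filtration whose graded pieces are pulled back from vector bundles on $X$. Since the fibers of $\rho$ are proper and connected, every global section of such a piece is pulled back from $X$ as well. It is therefore zero if it vanishes at all of the points $0_Z$. Going through the filtration, we conclude that $\omega_\nu=0$ for $\nu\geq1$.
\end{proof}

\subsection{Conclusion}
We can now prove the two theorems.

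\begin{proof}[Proof of Theorem \ref{thm:geometry}]
Suppose that the boundary of $\sigma$ is supported on $D_{C_1}\cup\dots\cup D_{C_\ell}$, and put $B:=\rho^{-1}(X_{C_1}\cup\dots\cup X_{C_\ell})$. By (3) and Proposition \ref{prop:omega}, $B$ is locally a finite union of complex submanifolds to which $\omega$ pulls back to zero. Thus $\omega$ vanishes on $B$, and it is defined over $\Qb$ by Proposition \ref{prop:alg}.

By linearity, we may assume that $P=y_1\cdots y_r$ with $y_j\in L'$. Let $\Sigma$ be the image of $\sigma\times(\R/\Z)^r$ under
$$
D\times(\R/\Z)^r\to Y,\qquad(Z,t_1,\dots,t_r)\mapsto(Z,t_1y_1,\dots,t_ry_r).
$$
The boundary of $\Sigma$ lies in $B$. By \eqref{eqn:theta} and \eqref{eqn:omega}, the pullback of $\omega$ under this map equals
$$
\varpi^{q+r}\eta(\z)^{-n-2r}\,\theta_P(\z)\wedge dt_1\wedge\dots\wedge dt_r .
$$
Integrating gives \eqref{eqn:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
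By linearity, we may assume that $\phi$ is the characteristic function of a coset and that $P\in\Sym^r(V)$. First suppose that $n\geq3$. By Lemma \ref{lem:raise} and Theorem \ref{thm:geometry}, applied to $PS^m$, we have
$$
\pi^{q+r+m}c_{F,\z}(m)=(-2)^m\left(\frac{\pi}{\varpi}\right)^{q+r+2m}\int_\Sigma\omega .
$$
The integral lies in $\PP$ by Section \ref{sec:periods}, and so does $\pi/\varpi$ by Lemma \ref{lem:CM} (3).

If $n=2$, then we add to $V$ an orthogonal vector $f$ with $Q(f)=1$ and replace $\phi$ by its product with the characteristic function of $\Z f$. The chain $\sigma$ remains rational, and $F$ is multiplied by $\sum_{t\in\Z}e(t^2\tau)$. This modular form has no zeros in $\H$, so the claim follows from the case $n=3$ and Lemma \ref{lem:CM} (2).
\end{proof}

\section{Isotropic vectors and the proof of Corollary \ref{cor:mock}}\label{sec:iso}

In this section, $\tau\in\H$ is again a variable. We show that every completed Appell--Lerch sum becomes a theta integral over a compact cube after multiplication by a modular form without zeros. Relations of a similar flavor between classical Appell--Lerch sums and Hecke-type sums appear in \cite{HM}.

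\subsection{Appell--Lerch sums}
We use the notation of \eqref{eqn:data} and begin with convergence.

\begin{lemma}\label{lem:conv}
The series $\widehat{A}$ converges absolutely.
\end{lemma}
\begin{proof}
After replacing $s$ by $\sqrt{2v}\,s$, we need to sum and integrate $e^{-2\pi v(Q(x)-2Q(s))}$ over the pairs $(x,s)\in(\mu+L)\times Z$ for which $(x+s,C_j)(x,C_j')\leq0$ for all $j$. Write $x=x_0+\sum_j\ell_jC_j'$ and $s=s_0+\sum_j\lambda_jC_j'$ with $x_0,s_0\in Z^\perp$. From $(s,s_0)=(s,x_0)=0$ we obtain $Q(s)=-Q(s_0)$ and $(x_0,s_0)=-\sum_j\lambda_j(x,C_j')$. Hence
$$
Q(x)-2Q(s)=Q(x_0+s_0)+|Q(s)|+\sum_{j=1}^q(\ell_j+\lambda_j)(x,C_j').
$$
The terms of the last sum are non-negative because $\ell_j+\lambda_j=-(x+s,C_j)$. Moreover, $|(x,C_j')|$ is bounded away from $0$ on $\mu+L$. The right-hand side therefore grows at least linearly in $\|x+s\|+\|s\|$, which suffices.
\end{proof}

We next construct unipotent isometries of a larger space. By \eqref{eqn:data}, we may choose $t_j\in\N$ such that $t_j(\mu+L,C_j')=a_j+b_j\Z$ with $a_j\in\Z$, $b_j\in\N$, and $b_j\nmid a_j$. Thus $\zeta_j:=e(a_j/b_j)\neq1$. Choose $M\in\N$ with $Mt_jC_j'\in L$ for all $j$. Let $\widetilde{V}$ be the orthogonal sum of $V$ and $q$ lines $\Q f_j$ with $Q(f_j)=M$. We define $\phi\in\mathcal{S}(\widetilde{V})$ by
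$$
\phi\Big(x+\sum_jm_jf_j\Big):=\prod_je\left(\frac{m_j}{b_j}\right)\qquad(x\in\mu+L,\ m_j\in\Z)
$$
and by $\phi:=0$ elsewhere. The associated theta series $\vartheta_j(\tau):=\sum_{m\in\Z}e(m/b_j+Mm^2\tau)$ have no zeros in $\H$, by the Jacobi triple product. Finally, for $x\in\widetilde{V}$, put
$$
\gamma_jx:=x+\nu f_j-t_j\big((x,f_j)+M\nu\big)C_j',\qquad\text{where }\nu:=t_j(x,C_j').
$$

\begin{lemma}\label{lem:gamma}
\noindent
\begin{enumerate}[leftmargin=*]
\item[\rm(1)] The $\gamma_j$ are commuting unipotent isometries. Moreover, $\gamma_j$ fixes every $C_i'$, and it fixes $C_i$ and $f_i$ for $i\neq j$.
\item[\rm(2)] We have $\phi\circ\gamma_j=\zeta_j\phi$.
\item[\rm(3)] The vectors $C_j$ and $C_j^*:=\gamma_jC_j$ satisfy the hypothesis of Theorem \ref{thm:FK}.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $Q(\gamma_jx)=Q(x)+\nu(x,f_j)+M\nu^2-\nu((x,f_j)+M\nu)=Q(x)$. The stated vectors are fixed by \eqref{eqn:data}. Since the image of $\gamma_j-1$ lies in the span of $f_j$ and $C_j'$, we obtain $(\gamma_j-1)^3=0$ and $(\gamma_i-1)(\gamma_j-1)=0$ for $i\neq j$.

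\noindent
(2) On the support of $\phi$, we have $\nu\in a_j+b_j\Z$ and $(x,f_j)\in2M\Z$. Thus $\gamma_j$ adds $\nu$ to $m_j$ and changes the component in $V$ by an element of $L$. Its inverse is given by the same formula with $-f_j$ in place of $f_j$, and hence also preserves the support.

\noindent
(3) We have $C_j^*=C_j-t_jf_j+Mt_j^2C_j'$. The Gram matrix of the vectors $(1-s_j)C_j+s_jC_j^*$ therefore has entries $(C_i,C_j)-2Mt_j^2s_j(1-s_j)\delta_{ij}$, so it is negative definite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mock} (1)]
We extend $\Phi$ to $\widetilde{V}_\R$ by the same formula, so that
\begin{equation}\label{eqn:product}
\widehat{A}(\tau)\prod_{j=1}^q\vartheta_j(\tau)=\sum_{x\in\widetilde{V}}\phi(x)\,\Phi\left(\sqrt{2v}\,x\right)e\big(Q(x)\tau\big).
\end{equation}
Expanding the product in the definition of $\Phi$ gives $2^{-q}E(\mathbf{C};x)$, together with terms in which $\sgn(x+s,C_j)$ is absent for some $j$. Such a term is invariant under $\gamma_j$ by Lemma \ref{lem:gamma} (1). Writing $\gamma_I:=\prod_{j\in I}\gamma_j$, we thus obtain
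$$
\sum_I(-1)^{|I|}\Phi\left(\gamma_I^{-1}x\right)=2^{-q}\sum_I(-1)^{|I|}E\left(\gamma_I\mathbf{C};x\right)=2^{-q}\sum_I(-1)^{|I|}E\left(\mathbf{C}^I;x\right).
$$
Let $\sigma$ be the cube given by Lemma \ref{lem:gamma} (3). We insert the last identity into Theorem \ref{thm:FK} and substitute $x\mapsto\gamma_Ix$, which is allowed by Lemma \ref{lem:conv}. Then Lemma \ref{lem:gamma} (2) and \eqref{eqn:product} yield
$$
\Theta_{\sigma,1}(\tau)=\pm\widehat{A}(\tau)\prod_{j=1}^q(1-\zeta_j)\vartheta_j(\tau).
$$
The claim now follows from Theorem \ref{thm:main} and Lemma \ref{lem:CM} (2).
\end{proof}

\subsection{Mock theta functions}
It remains to realize each unary theta series as a shadow. We first make $\theta_P$ explicit for $q=1$ and $r\in\{0,1\}$. Normalize the basis vector $c$ of $Z$ by $(c,c)=-1$. The term of \eqref{eqn:theta} indexed by $x$ is the product of $\phi(x)e(Q(x)\tau)\sqrt{2v}\,e^{-2\pi v(x,c)^2}$ with
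$$
(x,dc)\quad\text{if }P=1,\qquad\qquad(x,dc)\big((x,y)+(x,c)(y,c)\big)-\frac{(y,dc)}{4\pi v}\quad\text{if }P=y .
$$
Both forms have elementary primitives in $c$. Set
$$
\kappa_1(x,c):=\frac{\operatorname{erf}\left(\sqrt{2\pi v}\,(x,c)\right)-\sgn(x,c)}{2},\qquad
\kappa_y(x,c):=(x,y)\kappa_1(x,c)-\frac{(y,c)}{2\pi\sqrt{2v}}\,e^{-2\pi v(x,c)^2},
$$
and $\mathcal{N}(c,P):=\sum_x\phi(x)\kappa_P(x,c)e(Q(x)\tau)$. This series converges absolutely, because $Q(x)+(x,c)^2$ is positive definite. For a path $\sigma$ from $c$ to $c^*$, integration gives, with the convention $(x,1):=1$,
\begin{equation}\label{eqn:split}
\Theta_{\sigma,P}(\tau)=\sum_x\phi(x)\,\frac{\sgn(x,c^*)-\sgn(x,c)}{2}\,(x,P)\,e\big(Q(x)\tau\big)+\mathcal{N}(c^*,P)-\mathcal{N}(c,P).
\end{equation}
The first series is holomorphic and has algebraic Fourier coefficients.

\begin{proof}[Proof of Corollary \ref{cor:mock} (2)]
Fix $a$ and $\beta$. Let $V=\Q^2$ with $Q(s,t):=a(s^2-t^2)$, and take
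$$
C:=(0,1),\qquad C':=\tfrac{1}{2a}(1,1),\qquad\mu+L:=\left(\beta+\tfrac12,\beta\right)+\Z^2 .
$$
Then \eqref{eqn:data} holds, so Lemma \ref{lem:gamma} provides $\widetilde{V}$, $\phi$, $\gamma=\gamma_1$, and $\zeta=\zeta_1$. Put $c:=C/\sqrt{2a}$ and let $\sigma$ be a path from $c$ to $\gamma c$. By Lemma \ref{lem:gamma} (2), we have $\mathcal{N}(\gamma c,P)=\zeta\mathcal{N}(c,\gamma^{-1}P)$. Since $\gamma$ is unipotent and $\zeta\neq1$, there exists $P\in\Sym^r(\widetilde{V}_{\Qb})$ with $(\zeta\gamma^{-1}-1)P=C^r$. For this $P$, the non-holomorphic part of \eqref{eqn:split} equals $\mathcal{N}(c,C^r)=h\,\mathcal{R}_{a,\beta}$, where
$$
h(\tau):=\vartheta_1(\tau)\sum_{s\in\beta+\frac12+\Z}e\left(as^2\tau\right),\qquad
\mathcal{R}_{a,\beta}(\tau):=\sum_{t\in\beta+\Z}\kappa_{C^r}(tC,c)\,e\left(-at^2\tau\right).
$$
By the Jacobi triple product, the weight $1$ form $h$ has no zeros in $\H$. Hence $F_{a,\beta}:=\Theta_{\sigma,P}/h$ is modular of weight $k=r+\frac12$, and it is the sum of $\mathcal{R}_{a,\beta}$ and a holomorphic function with algebraic Fourier coefficients. By Theorem \ref{thm:main} and Lemma \ref{lem:CM} (2), the conclusion of the corollary holds for $F_{a,\beta}$.

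Differentiating termwise, we obtain
$$
\xi_k\left(\mathcal{R}_{a,\beta}\right)=-\frac{\sqrt{a}}{(4\pi)^r}\,g_{a,\beta}.
$$
Moreover, the coefficients $\kappa_{C^r}(tC,c)$ tend to $0$ as $v\to\infty$. So $\mathcal{R}_{a,\beta}$ is the usual non-holomorphic part belonging to this shadow. The non-meromorphic part of a completed mock theta function $F$ is therefore a $\Qb$-linear combination of the $\mathcal{R}_{a,\beta}$. Subtracting the same combination of the $F_{a,\beta}$ from $F$ leaves a meromorphic modular form with algebraic Fourier coefficients and no pole at $\z$. Applying Lemma \ref{lem:CM} (1) to this form completes the proof.
\end{proof}

\end{document}
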